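\documentclass[a4paper,11pt,reqno]{article}

\usepackage[margin=3cm,top=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\ton{^{(n)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem{question}{Question}

\title{Step-Isometries in Reflexive Banach Spaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A step-isometry is a bijection that preserves the integer parts of
  distances. Such maps govern the isomorphisms of the infinite random
  geometric graphs of Bonato and Janssen. Balogh, Walters and Zs\'ak
  proved that, in a strictly convex reflexive Banach space of
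  dimension at least~$2$, a step-isometry on a dense set must be an
  isometry. We give a short, self-contained proof of their theorem. The
  only fact it takes from Banach space theory is that closed balls in
  a reflexive space are weakly compact. The same proof works in all
  strictly convex dual spaces of dimension at least~$2$.
\end{abstract}

\section{Introduction}
Take a countable dense set $S$ in a normed space and, for each pair of
its points at distance less than~$1$, independently add an edge with
probability $p\in(0,1)$. This random graph was introduced by Bonato
and Janssen~\cite{BJ}, who asked when two independent copies of it are
isomorphic. The graph distance almost surely determines the integer
part of every norm distance that is at least~$2$, and this led them to
the following notion.

\begin{defn}
  A \emph{step-isometry} on a dense subset $S$ of a normed space is a
  bijection $T\colon S\to S$ such that
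  $\lfloor\|T(x)-T(y)\|\rfloor=\lfloor\|x-y\|\rfloor$ for all
  $x,y\in S$. In other words, $T$ and $T^{-1}$ both preserve the
  relation $\|x-y\|<k$ for every positive integer~$k$.
\end{defn}

The real line has plenty of step-isometries that distort distances,
for example $x\mapsto\lfloor x\rfloor+(x-\lfloor x\rfloor)^2$. Rounder
spaces are more rigid. Balister, Bollob\'as, Gunderson, Leader and
Walters~\cite{BBGLW} described the step-isometries of all
finite-dimensional spaces, and \v{S}emrl~\cite{Semrl} showed that
those on dense subsets of $\ell_p$, $1<p<\infty$, are
isometries. Balogh, Walters and Zs\'ak then proved the following.

\begin{theorem}[{\cite[Theorem~3]{BWZ}}]\label{t:main}
  Every step-isometry on a dense subset of a strictly convex reflexive
  Banach space of dimension at least $2$ is an isometry.
\end{theorem}

No separability or countability is assumed here. For the graph model,
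they deduced that if $S$ is a countable dense set in such a space with
no repeated distance, then two independent random graphs on $S$ are
almost surely non-isomorphic.

The proof in~\cite{BWZ} first extends $T$ to the whole space. It does
so by showing that $T$ respects weak convergence, which requires
approximating half-spaces by large balls, and this in turn rests on
Asplund's theorem~\cite{Asplund} on Fr\'echet differentiability of the
norm. The extension is then shown to be an isometry by an appeal to
Sections~5 and~6 of~\cite{BBGLW}.

Recently Wang, Tang and Luo~\cite{WTL} found a different approach,
which gives rigidity for several classes of spaces, among them the
strictly convex spaces with separable dual. They use the stability
theorem for approximate isometries of Dilworth~\cite{Dilworth} and of
\v{S}emrl and V\"ais\"al\"a~\cite{SV} to reduce to a map at bounded
distance from the identity, and they study that map through
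derivatives of the norm. Their results also cover spaces and
non-bijective maps that we do not consider.

In this paper we prove Theorem~\ref{t:main} with neither
differentiability nor a stability theorem. We keep the two-step plan
of~\cite{BBGLW,BWZ}, in the following form.
\begin{enumerate}
\item Extend $T$ to a bijection of the whole space that preserves
  closed balls of integer radius.
\item Show that every such bijection is an isometry.
\end{enumerate}

The main simplification is in the first step. We send a point $x$ to
an \emph{arbitrary} weak cluster point of the images of a sequence
converging to $x$ in norm. This gives upper bounds on distances for
free, and we never need to prove that the images converge. Lower
bounds, which weak limits do not respect, follow from the upper bounds
by the triangle inequality. Bijectivity follows by doing the same for
$T^{-1}$. The second step is a condensed form of known arguments,
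which we credit where they appear.

\subsection*{Outline of the Paper}
Section~\ref{s:notation} fixes notation and records one observation
about dense sets. The two steps are carried out in
Sections~\ref{s:extend} and~\ref{s:isometry}, and this completes the
proof of Theorem~\ref{t:main}. In Section~\ref{s:dual} we check that
the method also yields the stronger statements in~\cite{BWZ}, in any
dual space. We finish with a question.

\section{Notation and Preliminaries}\label{s:notation}
Throughout, $X$ is a non-zero real normed space (a complex space may
be regarded as a real one) and $\N=\{1,2,\dots\}$. We write $B(x,r)$
for the closed ball with centre $x$ and radius $r$. A unit vector $u$
is an \emph{extreme point} of the unit ball if $\|u+w\|\le1$ and
$\|u-w\|\le1$ together force $w=0$. The space is \emph{strictly
convex} if every unit vector is an extreme point.

The greatest distance from $y$ to a point of $B(x,2)$ is
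$\|x-y\|+2$; it is attained on a line through $x$ and $y$. If $S$ is
dense in $X$, then the points of $S$ in the interior of this ball are
dense in the ball. Hence, for all $x,y\in X$,
\begin{equation}\label{e:far}
  \sup\big\{\|s-y\| : s\in S,\ \|s-x\|<2\big\}=\|x-y\|+2.
\end{equation}

\section{Extending to the whole space}\label{s:extend}
The aim of this section is the following result.

\begin{proposition}\label{p:extend}
  Let $T$ be a step-isometry on a dense subset $S$ of a reflexive
  Banach space~$X$. Then $T$ extends to a bijection $F\colon X\to X$
  such that, for all $x,y\in X$ and $k\in\N$,
  \begin{equation}\label{e:balls}
    \|x-y\|\le k\iff\|F(x)-F(y)\|\le k.
  \end{equation}
\end{proposition}

We begin with the only argument that uses reflexivity. Passing to a
weak limit loses a strict inequality, and we recover it by going
through an intermediate point of $S$, as
in~\cite[Lemma~18]{BBGLW}. This is the reason for the radius~$2$.

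\begin{lemma}\label{l:centre}
  Under the hypotheses of Proposition~\ref{p:extend}, $T$ extends to a
  map $F\colon X\to X$ such that, for all $x\in X$ and $s\in S$,
  \begin{equation}\label{e:centre}
    \|s-x\|<2\implies\|T(s)-F(x)\|<2.
  \end{equation}
\end{lemma}
\begin{proof}
  For $x\in S$ take $F(x)=T(x)$. For $x\notin S$ choose points
  $x\ton\in S$ with $\|x\ton-x\|<2^{-n}$. All the images $T(x\ton)$
  lie in the weakly compact ball $B(T(x^{(1)}),1)$. Let $F(x)$ be any
  weak cluster point of this sequence.

  Suppose that $s\in S$ and $\|s-x\|<2$. By density there is $t\in S$
  with $\|s-t\|<1$ and $\|t-x\|<1$. For large $n$ we have
  $\|t-x\ton\|<1$, and so $T(x\ton)\in B(T(t),1)$. This ball is weakly
  closed, so it contains $F(x)$. Since $\|T(s)-T(t)\|<1$, we get
  $\|T(s)-F(x)\|<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:extend}]
  Let $F$ and $G$ be the maps that Lemma~\ref{l:centre} provides for
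  $T$ and $T^{-1}$ respectively. If $s\in S$ and $\|s-x\|<2$, then
  $\|T(s)-F(x)\|<2$, and therefore $\|s-G(F(x))\|<2$. Taking the
  supremum over $s$ and using~\eqref{e:far} gives
  $\|x-G(F(x))\|+2\le2$. Thus $G\circ F$ is the identity. By symmetry
  so is $F\circ G$, and hence $F$ is a bijection with inverse $G$.

  Now suppose that $\|x-y\|>k$. (We move the two points apart, as in
  the proof of~\cite[Lemma~7]{BWZ}.) By~\eqref{e:far} there is
  $s\in S$ with $\|s-x\|<2$ and $\|s-y\|>k+2$. By~\eqref{e:far} again
  there is $t\in S$ with $\|t-y\|<2$ and $\|t-s\|>k+4$. Then
  $\|T(s)-T(t)\|\ge k+4$, so~\eqref{e:centre} gives
  \[
    \|F(x)-F(y)\|>\|T(s)-T(t)\|-4\ge k.
  \]
  The same argument for $G$ shows that $\|F(x)-F(y)\|>k$ implies
  $\|x-y\|>k$.
\end{proof}

\section{The extension is an isometry}\label{s:isometry}
It remains to use strict convexity. Locating a midpoint as the point
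where two balls touch is a classical device; see Benz~\cite{Benz} and
Benz and Berens~\cite{BB} for closely related characterisations of
isometries. The reflection argument below goes back to Mazur and
Ulam~\cite{MU}, and additivity along extreme points is the method
of~\cite[Sections~5 and~6]{BBGLW}. The splitting of a vector into unit
vectors is as in~\cite[Lemma~28]{BWZ}. We give the argument in full.

\begin{lemma}\label{l:additive}
  Let $F$ be a bijection of a normed space $X$ that
  satisfies~\eqref{e:balls} and fixes~$0$, and let $u$ be an extreme
  point of the unit ball. Then $F(x+u)=F(x)+F(u)$ for every $x\in X$.
\end{lemma}
\begin{proof}
  As $u$ is extreme, the balls $B(x-u,1)$ and $B(x+u,1)$ meet only
  at~$x$. Put $a=F(x-u)$ and $b=F(x+u)$. Since $F$ is a bijection
  satisfying~\eqref{e:balls}, the balls $B(a,1)$ and $B(b,1)$ meet
  only at $F(x)$. The reflection $z\mapsto a+b-z$ swaps these two
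  balls, so it fixes $F(x)$. That is,
  \[
    F(x-u)+F(x+u)=2F(x)\qquad\text{for all $x\in X$.}
  \]
  By induction, $F(x+nu)=F(x)+n\big(F(x+u)-F(x)\big)$ for all
  $n\in\N$, and in particular $F(nu)=nF(u)$. Subtracting,
  \[
    F(x+nu)-F(nu)=F(x)+n\big(F(x+u)-F(x)-F(u)\big).
  \]
  By~\eqref{e:balls} the left-hand side has norm at most $\|x\|+1$ for
  every $n$, so the coefficient of $n$ on the right is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $F$ be the extension given by Proposition~\ref{p:extend}. It is
  enough to show that $F$ is an isometry and, subtracting a constant,
  we may assume that $F(0)=0$.

  Every vector is a finite sum of unit vectors. Indeed, it suffices to
  consider $v$ with $0<\|v\|\le1$. The function $u\mapsto\|v-u\|$
  takes the values $1-\|v\|$ and $1+\|v\|$ on the unit sphere, which
  is connected because $\dim X\ge2$. So it takes the value $1$ at some
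  unit vector $u$, and then $v=u+(v-u)$ is a sum of two unit vectors.

  All unit vectors are extreme points, so repeated use of
  Lemma~\ref{l:additive} shows that $F$ is additive. Finally,
  \eqref{e:balls} implies that $F$ changes each distance by at
  most~$1$. Applying this to the points $nx$ and $ny$ and dividing
  by $n$, we obtain
  \begin{equation}\label{e:scale}
    \big|\,\|F(x)-F(y)\|-\|x-y\|\,\big|\le\frac1n
    \qquad\text{for all $n\in\N$.}
  \end{equation}
  Hence $F$ is an isometry.
\end{proof}

\section{Dual spaces and extreme points}\label{s:dual}
Two stronger statements appear in~\cite{BWZ}. Theorem~20 there says
that in any reflexive space $T$ has a unique extension that is itself
a step-isometry. A remark at the end of Section~6 there weakens strict
convexity to the density of the group $\Lambda$ of finite sums of
extreme points of the unit ball. Neither was needed above, but both
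follow quickly, and reflexivity can be relaxed at the same time.

\begin{theorem}\label{t:dual}
  Let $X$ be the dual of a Banach space, with the dual norm, and let
  $T$ be a step-isometry on a dense subset $S$ of $X$.
  \begin{enumerate}
  \item Exactly one step-isometry on $X$ extends $T$.
  \item If $\Lambda$ is dense in $X$, then $T$ is an isometry. In
    particular this holds if $X$ is strictly convex and $\dim X\ge2$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Closed balls in $X$ are weak-$*$ compact by the Banach--Alaoglu
  theorem. So Section~\ref{s:extend} applies unchanged with the
  weak-$*$ topology in place of the weak topology. Let $F$ and
  $G=F^{-1}$ be the resulting maps.

  For the first part, note that two points at distance less than $4$
  are both at distance less than $2$ from some point of
  $S$. By~\eqref{e:centre}, their images are also at distance less
  than $4$. Now let $\|x-y\|<k$ and $z\in B(y,4)$. Then
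  $\|x-z\|<k+4$, so some point $w$ has $\|x-w\|\le k$ and
  $\|w-z\|<4$, and it follows that $\|F(x)-F(z)\|<k+4$. As $F$ maps
  $B(y,4)$ onto $B(F(y),4)$, we may choose $z$ with
  $\|F(x)-F(z)\|=\|F(x)-F(y)\|+4$. Hence $\|F(x)-F(y)\|<k$. The same
  holds for $G$, so $F$ is a step-isometry. Any step-isometry on $X$
  extending $T$ satisfies~\eqref{e:centre}, so it is the inverse of
  $G$ by the proof of Proposition~\ref{p:extend}. This gives
  uniqueness.

  For the second part we may again assume that $F(0)=0$, as we use
  only~\eqref{e:balls} and bijectivity. By Lemma~\ref{l:additive}, $F$
  is additive on $\Lambda$, so~\eqref{e:scale} holds for points of
  $\Lambda$ and $F$ preserves distances between them. Let $x,y\in X$,
  and let $s,t\in\Lambda$ satisfy $\|s-x\|<2$ and
  $\|t-y\|<2$. By~\eqref{e:balls},
  \[
    \|s-t\|=\|F(s)-F(t)\|\le\|F(x)-F(y)\|+4.
  \]
  By two applications of~\eqref{e:far} to the dense set $\Lambda$, the
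  supremum of the left-hand side is $\|x-y\|+4$. Thus
  $\|x-y\|\le\|F(x)-F(y)\|$, and the same argument for $F^{-1}$ gives
  equality. Lastly, we saw in the proof of Theorem~\ref{t:main} that
  $\Lambda=X$ when $X$ is strictly convex and $\dim X\ge2$.
\end{proof}

\section{An Open Question}
Some hypothesis on the space is needed in Lemma~\ref{l:centre}, since
there is a step-isometry on a dense subset of $c_0$ that does not
extend to a step-isometry on $c_0$~\cite[Theorem~10]{BWZ}. That space
is far from strictly convex, however. Among strictly convex spaces,
Theorem~\ref{t:dual} covers those that are duals, and~\cite{WTL}
covers those with separable dual. The argument given here does not
decide the general case.

\begin{question}
  Does Theorem~\ref{t:main} hold in every strictly convex Banach space
  of dimension at least $2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Asplund} E.~Asplund.
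  Fr\'echet differentiability of convex functions.
  \emph{Acta Math.}, 121:31--47, 1968.

\bibitem{BBGLW} P.~Balister, B.~Bollob\'as, K.~Gunderson, I.~Leader,
  and M.~Walters.
  Random geometric graphs and isometries of normed spaces.
  \emph{Trans. Amer. Math. Soc.}, 370:7361--7389, 2018.

\bibitem{BWZ} J.~Balogh, M.~Walters, and A.~Zs\'ak.
  Random geometric graphs in reflexive Banach spaces.
  arXiv:2409.04237, 2024.

\bibitem{Benz} W.~Benz.
  Isometrien in normierten R\"aumen.
  \emph{Aequationes Math.}, 29:204--209, 1985.

\bibitem{BB} W.~Benz and H.~Berens.
  A contribution to a theorem of Ulam and Mazur.
  \emph{Aequationes Math.}, 34:61--63, 1987.

\bibitem{BJ} A.~Bonato and J.~Janssen.
  Infinite random geometric graphs.
  \emph{Ann. Comb.}, 15:597--617, 2011.

\bibitem{Dilworth} S.~J. Dilworth.
  Approximate isometries on finite-dimensional normed spaces.
  \emph{Bull. London Math. Soc.}, 31:471--476, 1999.

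\bibitem{MU} S.~Mazur and S.~Ulam.
  Sur les transformations isom\'etriques d'espaces vectoriels norm\'es.
  \emph{C. R. Acad. Sci. Paris}, 194:946--948, 1932.

\bibitem{Semrl} P.~\v{S}emrl.
  Article of 2021, Mathematical Reviews MR4222374; cited here as
  reported in \cite{BWZ} and \cite{WTL}.

\bibitem{SV} P.~\v{S}emrl and J.~V\"ais\"al\"a.
  Nonsurjective nearisometries of Banach spaces.
  \emph{J. Funct. Anal.}, 198:268--278, 2003.

\bibitem{WTL} R.~Wang, L.~Tang, and J.~Luo.
  Step-isometries on Banach spaces.
  arXiv:2611.09463, 2026.

\end{thebibliography}

\end{document}
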